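\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[Contractible loops with finite-dimensional homology]{Closed Manifolds Whose Contractible Loops Have Finite-Dimensional Rational Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed manifolds whose universal cover is rationally hyperbolic, but whose space of contractible free loops has finite-dimensional rational homology. Thus the theorem of Vigu\'e-Poirrier and Sullivan, and the exponential growth conjectured by Vigu\'e-Poirrier, fail for contractible loops on closed manifolds with infinite fundamental group. Every simply connected formal finite complex occurs as a rational retract of such a universal cover. As an application, we obtain contact manifolds all of whose topologically simple Liouville fillings have nonzero, finite-dimensional rational symplectic homology and positive symplectic homology in the contractible class.
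\end{abstract}

\maketitle

\section{Introduction}
Let $LM$ be the free loop space of a closed connected manifold $M$, and let $L_0M$ be the component of contractible loops. Homology and cohomology have rational coefficients unless a module is displayed.

Suppose first that $M$ is simply connected and not a point. Gromoll and Meyer \cite{GM} showed that every metric on $M$ has infinitely many closed geodesics if the Betti numbers of $LM$ are unbounded. By the work of Vigu\'e-Poirrier and Sullivan \cite{VS}, $H_*(LM)$ is always infinite-dimensional, and its Betti numbers are unbounded exactly when the algebra $H^*(M)$ needs at least two generators. Vigu\'e-Poirrier \cite{Vigue} conjectured that they grow exponentially when $M$ is rationally hyperbolic, that is, when $\pi_*(M)\otimes\Q$ is infinite-dimensional. A proof appears in the recent preprint \cite{Exp}.

For general $M$, these results apply to the loop space of the universal cover $\wt M$ whenever $H^*(\wt M)$ is finite-dimensional. Since $L_0M=L\wt M/\pi_1(M)$, one asks how much of them descends to $M$.

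\begin{problem}\label{problem}
Let $M$ be a closed connected manifold with $1<\dim H^*(\wt M)<\infty$.
\begin{enumerate}
\item Is $H_*(L_0M)$ infinite-dimensional?
\item Are its Betti numbers unbounded if $H^*(\wt M)$ needs at least two generators?
\item Do they grow exponentially if $\wt M$ is rationally hyperbolic?
\end{enumerate}
\end{problem}

This formulation is ours, and we know of no earlier answer to any of its parts. For finite complexes the answer is easily seen to be negative. On the mapping torus of a degree two map of $S^3$, a generating deck transformation acts on the reduced homology of $LS^3$ with eigenvalues $2^k$, $k\geq1$, so none of this homology descends. For manifolds, Poincar\'e duality defeats this argument: each eigenvalue is accompanied by its inverse, and there are invariant products of arbitrary length. We prove the following theorem in \S\ref{sproof}.

\begin{theorem}\label{main}
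Let $K$ be a simply connected finite complex that is formal over $\Q$. For every sufficiently large $n$, there is a closed connected stably parallelizable smooth $n$-manifold $M$ with the following properties.
\begin{enumerate}
\item $\pi_1(M)$ is the fundamental group of a closed aspherical $3$-manifold.
\item $H^*(\wt M)$ is finite-dimensional, and the rationalization of $S^3\times S^3\times K$ is a homotopy retract of that of $\wt M$.
\item $H_*(L_0M)$ is finite-dimensional and vanishes in degrees above $2n-3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{negative}
All three parts of Problem \ref{problem} have a negative answer. In every sufficiently large dimension there is a closed manifold $M$ such that $H_*(\Omega\wt M)$ and $H_*(L\wt M)$ grow exponentially, while $H_*(L_0M)$ is finite-dimensional.
\end{corollary}

We do not avoid the invariant products forced by duality. Instead, we let the fundamental group act through a non-abelian triangular group, so that the long products of eigenvalue one lie in the middle of long Jordan blocks. Only the two ends of such a block can contribute to group cohomology. This is an analogue, for a discrete group, of the simplest case of Kostant's theorem \cite{Kostant}.

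The theorem concerns characteristic zero and the contractible component. In our examples $LM$ has infinitely many components, and we do not claim that any metric has only finitely many contractible closed geodesics. In \S\ref{sapp} we apply the theorem to Liouville fillings of the unit cotangent bundle of $M$.

\section{Preliminaries on Loop Spaces and Coverings}\label{sprelim}
Throughout this section, $B$ is a closed oriented aspherical $3$-manifold, $\Gamma=\pi_1(B)$, and $P$ is the rational cellular chain complex of $\wt B$. Thus $P$ is a resolution of $\Q$ of length $3$ by finitely generated free $\Q\Gamma$-modules. We write $W^\vee$ for the linear dual of $W$. A $\Q\Gamma$-module $W$ is \emph{acyclic} if $H^*(\Gamma;W)=0$ in all degrees, including degree zero. Extensions of acyclic modules are acyclic.

\subsection{Loop spaces and Hochschild homology}
For a cohomologically graded dg algebra $C$, let $CH(C)=\bigoplus_{k\geq0}C^{\otimes(k+1)}[k]$ be its Hochschild complex. We use the following theorem.

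\begin{proposition}[{\cite{Jones}}]\label{jones}
There is a chain map $CH(C^*(Z))\to C^*(LZ)$, natural in the space $Z$, where $C^*$ denotes rational singular cochains. It is a quasi-isomorphism if $Z$ is simply connected with rational homology of finite type.
\end{proposition}

If $H$ is a graded algebra with zero differential, then $CH(H)$ splits according to \emph{internal degree}, the sum of the degrees of the tensor factors. Let $HH(H)_j$ be the homology of the summand of internal degree $j$. It lies in total degrees at most $j$. If $H$ is finite-dimensional and nonnegatively graded, with $H^0=\Q$ and $H^1=0$, the normalized complex shows that $HH(H)_j$ is finite-dimensional.

\begin{proposition}\label{criterion}
Let $M$ be a connected manifold with $\pi_1(M)=\Gamma$, and assume that $H=H^*(\wt M)$ is finite-dimensional. If the $\Gamma$-module $HH(H)_j$ is acyclic for all $j>J$, then $H^*(L_0M)$ is finite-dimensional and vanishes in degrees above $J+3$.
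\end{proposition}

\begin{proof}
Subquotients of acyclic modules need not be acyclic, so we argue with complexes. For a complex $F$ of $\Q\Gamma$-modules, put
\[
\mathbb H^*(F)=H^*\bigl(\Hom_{\Q\Gamma}(P,F)\bigr).
\]
Because $P$ is finite and free, this functor preserves quasi-isomorphisms, has long exact sequences, and commutes with increasing unions.

The map $L\wt M\to L_0M$ is a regular covering with group $\Gamma$. Set $C=C^*(\wt M)$. The naturality in Proposition \ref{jones} gives
\[
H^*(L_0M)\cong\mathbb H^*\bigl(C^*(L\wt M)\bigr)\cong\mathbb H^*(CH(C)).
\]
Let $\tau_jC$ consist of the cochains of degree less than $j$ and the cocycles of degree $j$. This is a multiplicative, $\Gamma$-invariant filtration, and the projection $\gr C\to H$ is an equivariant quasi-isomorphism of dg algebras. The induced filtration
\[
0=F_{-1}\subset F_0\subset F_1\subset\cdots
\]
of $CH(C)$ is exhaustive. The cohomology of $F_j/F_{j-1}$ is the $\Gamma$-module $HH(H)_j$.

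Filtering by the degree in $P$ shows that $\mathbb H^*(F_j/F_{j-1})$ is finite-dimensional, lies in degrees at most $j+3$, and is zero for $j>J$. Hence $\mathbb H^*(CH(C))\cong\mathbb H^*(F_J)$, which has the stated properties.
\end{proof}

\subsection{Finite models}
The next statement is a rational version of Wall's finiteness argument \cite{Wall}.

\begin{proposition}\label{finite}
Let $E$ be a connected CW complex with a map $B\to E$ inducing an isomorphism on $\pi_1$. If $H_*(\wt E)$ is finite-dimensional, then there are a finite complex $X$ and a map $X\to E$ inducing isomorphisms $\pi_1(X)\cong\pi_1(E)$ and $H_*(\wt X)\cong H_*(\wt E)$.
\end{proposition}

\begin{proof}
Call a complex of $\Q\Gamma$-modules \emph{finite} if it is quasi-isomorphic to a bounded complex of finitely generated free modules. This class is closed under shifts and cones. It contains every finite-dimensional module $W$, because $W\otimes P$ is a finite free resolution of $W$. It therefore contains $C_*(\wt E)$. Fix a finite free model of $C_*(\wt E)$, lying in degrees at most $\ell$.

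Consider maps $f\colon X\to E$ with $X$ finite that are isomorphisms on $\pi_1$, and write $H_*(f)=H_*(\wt E,\wt X)$. Suppose that $H_i(f)=0$ for $i<k$, where $k\geq2$. The given map $B\to E$ satisfies this for $k=2$. The module $H_k(f)$ is finitely generated, being the lowest homology of a finite complex. The rational relative Hurewicz theorem gives $H_k(f)\cong\pi_k(f)\otimes\Q$. Attaching $k$-cells to $X$ that represent nonzero multiples of finitely many generators kills $H_k(f)$ and does not change $\pi_1$.

Repeating this, we reach some $k>\max(\ell,3)$ with $\dim X\leq k-1$ and $H_i(f)=0$ for $i<k$. The relative chain complex now has a finite free model in degrees at most $k$, which is exact below degree $k$. Its only homology $H_k(f)$ is therefore stably free. Wedging a $(k-1)$-sphere onto $X$ and mapping it to a point adds a copy of $\Q\Gamma$ to $H_k(f)$, so we may assume that $H_k(f)$ is free. Attach $k$-cells representing nonzero multiples of the elements of a basis. By the exact sequence of the triple, the resulting map has $H_*(f)=0$.
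\end{proof}

\subsection{Duality for coverings}
The following is a variant of Milnor's duality theorem for infinite cyclic coverings \cite{Milnor}.

\begin{proposition}\label{duality}
Let $N$ be a compact connected smooth manifold, possibly with boundary, and let $\psi\colon N\to B$ induce an isomorphism on $\pi_1$. Let $\theta\in H^3_c(\wt N)$ be the pullback of the orientation class of $\wt B$ under the proper map $\wt\psi$. If $H_*(\wt N)$ is finite-dimensional, then
\[
H^q(\wt N)\longrightarrow H_c^{q+3}(\wt N),\qquad a\longmapsto a\smile\theta,
\]
is a $\Gamma$-equivariant isomorphism for every $q$.
\end{proposition}

\begin{proof}
For a $\Q\Gamma$-module $F$, identify $F^c=\Hom_{\Q\Gamma}(F,\Q\Gamma)$ with the space of linear functionals $\alpha$ on $F$ such that, for each $v\in F$, we have $\alpha(gv)=0$ for all but finitely many $g$. For a bounded complex $C$ of $\Q\Gamma$-modules, the cross product is a natural map
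\begin{equation}\label{cross}
C^\vee\otimes P^c\longrightarrow(C\otimes P)^c .
\end{equation}
Both sides are exact in $C$, since $P$ is free. If $C$ is a finite-dimensional module, both sides consist of the functionals supported on finitely many cells of $\wt B$, and \eqref{cross} is an isomorphism. By truncation and the five lemma, \eqref{cross} is a quasi-isomorphism whenever $C$ has finite-dimensional homology.

Take $C$ to be the cellular chain complex of $\wt N$. The cohomology of $P^c$ is $H_c^*(\wt B)$, which is spanned by the orientation class. The graph of $\wt\psi$ induces an equivariant chain homotopy equivalence $C\to C\otimes P$. It identifies the cohomology of the target of \eqref{cross} with $H_c^*(\wt N)$, and it turns the cross product with the orientation class into the cup product with $\theta$. Finally, $\theta$ is $\Gamma$-invariant because $B$ is oriented.
\end{proof}

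\section{Proof of Theorem \ref{main}}\label{sproof}
Let $B$ be the result of $0$-surgery on the stevedore knot $6_1$, whose Alexander polynomial is $(2t-1)(t-2)$. By Gabai \cite{Gabai}, $0$-surgery on a nontrivial knot is irreducible. Since $\Gamma=\pi_1(B)$ is infinite, $B$ is aspherical. Let $\phi\colon\Gamma\to\Z$ be the abelianization, let $\Gamma'=\ker\phi$, and fix $t\in\Gamma$ with $\phi(t)=1$. For $\lambda\in\Q^\times$, let $\Q_\lambda$ be the one-dimensional module on which $g$ acts by $\lambda^{\phi(g)}$. We call $\lambda$ its \emph{weight}.

The infinite cyclic cover of $B$ is obtained from that of the knot exterior by attaching $\R\times D^2$. Its rational homology is finite-dimensional, and its first homology is the rational Alexander module $\Q_2\oplus\Q_{1/2}$. By Milnor \cite{Milnor}, its cohomology satisfies Poincar\'e duality of dimension two. Therefore
\begin{equation}\label{torus}
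H^*(\Gamma';\Q)=\Lambda(x,y),\qquad \deg x=\deg y=1,
\end{equation}
where $x$ and $y$ are eigenvectors of $t$. The eigenvalues of $t$ on \eqref{torus} are $\frac12$, $1$ and $2$. Regard $x$ as a homomorphism $\Gamma'\to\Q$, and choose the labels so that $x(tgt^{-1})=2x(g)$.

Following the classical construction of Burde and de Rham \cite{Burde,deRham}, we obtain a representation of $\Gamma=\Gamma'\rtimes\langle t\rangle$ on $U=\Q e_1\oplus\Q e_2$ by
\[
t\longmapsto\begin{pmatrix}6&0\\0&3\end{pmatrix},
\qquad
g\longmapsto\begin{pmatrix}1&x(g)\\0&1\end{pmatrix}\quad(g\in\Gamma').
\]

\begin{proposition}\label{ends}
Let $k\geq0$ and $\lambda\in\Q^\times$. If neither $3^k\lambda$ nor $6^k\lambda$ belongs to $\{\frac12,1,2\}$, then $\Sym^kU\otimes\Q_\lambda$ is acyclic.
\end{proposition}

\begin{proof}
Put $W=\Sym^kU\otimes\Q_\lambda$ and $f_i=e_1^{k-i}e_2^i\otimes1$. The subspaces $W_i=\langle f_0,\dots,f_i\rangle$ are $\Gamma$-invariant, and for $g\in\Gamma'$ we have
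\[
gf_i\equiv f_i+i\,x(g)f_{i-1}\pmod{W_{i-2}}.
\]
This filtration gives a $t$-equivariant spectral sequence converging to $H^*(\Gamma';W)$, with
\[
E_1=\bigoplus_{i=0}^k\Lambda(x,y)\otimes f_i,
\qquad d_1(c\otimes f_i)=\pm\, i\,(xc)\otimes f_{i-1}.
\]
The kernel of multiplication by $x$ on $\Lambda(x,y)$ equals its image. Since we are in characteristic zero, only the summands $i=0$ and $i=k$ contribute to $E_2$. The vectors $f_0$ and $f_k$ have $t$-eigenvalues $6^k\lambda$ and $3^k\lambda$. By the hypothesis, $1$ is not an eigenvalue of $t$ on $H^*(\Gamma';W)$. The Wang sequence for $\Gamma/\Gamma'=\Z$ now gives $H^*(\Gamma;W)=0$.
\end{proof}

Next we construct the manifold. Put $S=H^*(K)$, and let $\Gamma$ act on $S^i$ with weight $5^i$. Place $U$ in degree $3$, and set $R=\Lambda U\otimes S$.

\begin{proposition}\label{manifold}
For all sufficiently large $n$, there is a closed connected stably parallelizable $n$-manifold $M$ with $\pi_1(M)=\Gamma$ that satisfies part (2) of Theorem \ref{main}. With $m=n-3$, there is a $\Gamma$-equivariant isomorphism of graded algebras
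\[
H^*(\wt M)\cong\Lambda U\otimes A,\qquad A=S\oplus D'.
\]
Here $\Gamma$ acts on the part of $D'$ of degree $q$ with weight $18^{-1}5^{\,q-(m-6)}$.
\end{proposition}

\begin{proof}
Since $K$ is formal, its rationalization $K_\Q$ has a self-equivalence acting on $H^i$ by $5^i$ \cite[Theorem 12.7]{Sullivan}. Let $T$ be its mapping torus. Then $\wt T\simeq K_\Q$, and we let $\Gamma$ act on $\wt T$ through $\phi$, choosing the generator of $\pi_1(T)$ so that $H^*(\wt T)=S$ equivariantly. Take a functorial model of the Eilenberg--MacLane space $K(U^\vee,3)$. It carries a $\Gamma$-action with a fixed point, and its cohomology is $\Lambda U$. Define
\[
E=\bigl(\wt B\times K(U^\vee,3)\times\wt T\bigr)/\Gamma .
\]
The fixed point and a map $B\to S^1\to T$ inducing $\phi$ give a section of $E\to B$. We have $\pi_1(E)=\Gamma$ and $H^*(\wt E)=R$. Proposition \ref{finite} provides a finite complex $X$, which we take to be simplicial, with $\pi_1(X)=\Gamma$, with $H^*(\wt X)=R$, and with $\wt X_\Q\simeq(S^3\times S^3\times K)_\Q$.

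Let $n\geq2\dim X+4$. Embed $X$ in $\R^{n+1}$, let $N$ be a smooth regular neighborhood, and put $M=\partial N$. This manifold is stably parallelizable. By general position, the inclusion $M\to N\simeq X$ is $(n-\dim X)$-connected. In particular $\pi_1(M)=\Gamma$, and $X$ is a homotopy retract of $M$.

By Lefschetz duality and Proposition \ref{duality},
\[
H_j(\wt N,\wt M)\cong H_c^{n+1-j}(\wt N)\cong R^{\,n-2-j}.
\]
Hence $H=H^*(\wt M)$ is finite-dimensional. This proves part (2) of Theorem \ref{main}.

We can now apply Proposition \ref{duality} to $M$ itself. Together with Poincar\'e duality on $\wt M$, it shows that the $\Gamma$-invariant functional
\[
\varepsilon\colon H^m\to\Q,\qquad\varepsilon(a)=\langle a\smile\theta,[\wt M]\rangle,
\]
makes $H$ a Poincar\'e duality algebra of dimension $m$. The algebra $R$ lies in degrees at most $\dim X<m/2$, and the restriction $R\to H$ is an isomorphism in degrees at most $m/2$. Consequently
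\[
H=R\oplus D,\qquad D=H^{>m/2},\qquad D^2=0,
\]
and $\varepsilon$ identifies $D$ with $R^\vee$ as an equivariant $R$-module. The dual of $R^i$ sits in degree $m-i$.

Multiplication into $\Lambda^2U=\Q_{18}$ gives an isomorphism $(\Lambda U)^\vee\cong\Lambda U\otimes\Q_{1/18}$ of equivariant $\Lambda U$-modules. Thus $D\cong\Lambda U\otimes D'$ as an equivariant $R$-module, where $D'=S^\vee\otimes\Q_{1/18}$. The summand of $D'$ dual to $S^i$ has degree $m-6-i$ and weight $18^{-1}5^{-i}$. So $H\cong\Lambda U\otimes A$, where $A$ is the square-zero extension of $S$ by $D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ from Proposition \ref{manifold}. Only part (3) remains. Since $2m+3=2n-3$, Proposition \ref{criterion} reduces it to showing that $HH(H)_j$ is acyclic for $j>2m$.

The algebra $\Lambda U$ is free graded-commutative on generators of odd degree. The Hochschild--Kostant--Rosenberg isomorphism therefore identifies its Hochschild homology with $\Lambda U\otimes\Sym U$, equivariantly for $GL(U)$. Both copies of $U$ have internal degree $3$. By the K\"unneth isomorphism,
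\begin{equation}\label{kunneth}
HH(H)_j\cong\bigoplus_{3(i+k)+j'=j}\Lambda^iU\otimes\Sym^kU\otimes HH(A)_{j'}
\end{equation}
as $\Gamma$-modules.

The action of $\Gamma$ on $CH(A)$ is diagonalizable. Consider a tensor of homogeneous elements of $S$ and $D'$ that has internal degree $j'$ and exactly $b$ factors in $D'$. Its weight is
\[
18^{-b}\,5^{\,j'-b(m-6)}.
\]
Hence $HH(A)_{j'}$ is a direct sum of one-dimensional modules with weights of this form, for integers $b\geq0$. The module $\Lambda^iU$ has a filtration with one-dimensional quotients of weight $2^a3^i$, where
\[
(i,a)\in\{(0,0),\,(1,0),\,(1,1),\,(2,1)\}.
\]
In all four cases, $a$ and $i-a$ belong to $\{0,1\}$. By \eqref{kunneth}, $HH(H)_j$ is a finite iterated extension of modules $\Sym^kU\otimes\Q_\lambda$ with
\[
\lambda=2^{a-b}\;3^{i-2b}\;5^{\,j'-b(m-6)},\qquad 3(i+k)+j'=j.
\]

Suppose that one of these modules is not acyclic. By Proposition \ref{ends}, either $3^k\lambda$ or $6^k\lambda$ belongs to $\{\frac12,1,2\}$. In both cases, the exponents of $3$ and $5$ give
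\begin{equation}\label{exponents}
i+k=2b,\qquad j'=b(m-6),
\end{equation}
and hence $j=bm$. It remains to look at the exponent of $2$.
\begin{itemize}
\item In the first case $|a-b|\leq1$, so $b\leq2$.
\item In the second case $|k+a-b|\leq1$. By \eqref{exponents}, this reads $|b-(i-a)|\leq1$, so again $b\leq2$.
\end{itemize}
Thus $j\leq2m$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{negative}]
Apply Theorem \ref{main} to the formal complex $K=S^3\vee S^3$. As $K_\Q$ is a retract of $\wt M_\Q$, the algebra $H^*(\wt M)$ needs at least two generators and $\wt M$ is rationally hyperbolic. Moreover, $H_*(\Omega K)$ and $H_*(LK)$ are direct summands of $H_*(\Omega\wt M)$ and $H_*(L\wt M)$ respectively. The first is a tensor algebra on two generators, and the second grows exponentially by \cite{Vigue}. On the other hand, $H_*(L_0M)$ is finite-dimensional.
\end{proof}

\section{Applications to symplectic fillings}\label{sapp}
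In this section, $SH_*(W)$ and $SH^+_*(W)$ denote the rational symplectic homology and positive symplectic homology of a Liouville domain $W^{2n}$, generated by \emph{contractible} orbits. When $c_1(W)=0$, they fit into an exact sequence
\begin{equation}\label{les}
\cdots\to H^{n-q}(W)\to SH_q(W)\to SH_q^+(W)\to H^{n-q+1}(W)\to\cdots.
\end{equation}
A Liouville filling $W$ of $Y$ is \emph{topologically simple} if $c_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is injective. We use Lazarev's notion of an asymptotically dynamically convex contact manifold \cite[Definition 3.6]{Lazarev}. A sufficient condition is that $c_1(Y)=0$ and that some nondegenerate contact form has $\mu_{CZ}+n-3>0$ on all contractible Reeb orbits.

\begin{proposition}[Lazarev, Zhou]\label{fillings}
Let $W$ and $W'$ be topologically simple Liouville fillings of an asymptotically dynamically convex contact manifold of dimension at least $5$.
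\begin{enumerate}
\item $SH_*^+(W)\cong SH_*^+(W')$.
\item If $SH_*(W)=0$, then $SH_*(W')=0$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Proposition 3.8]{Lazarev}. Part (2) is stated over $\Z$ in \cite[Theorem 1.1]{Zhou}. The first half of the proof there, which uses the boundary connected sum and the unit, establishes it over any fixed field.

\begin{theorem}\label{symplectic}
Let $M$ be as in Theorem \ref{main}, and let $W$ be any topologically simple Liouville filling of the unit cotangent bundle $S^*M$. Then $SH_*(W)$ and $SH^+_*(W)$ are both nonzero and finite-dimensional.
\end{theorem}

\begin{proof}
For a bumpy metric, the Conley--Zehnder index of a contractible Reeb orbit on $S^*M$ is the Morse index of a closed geodesic, which is nonnegative. Since $n\geq4$, the manifold $S^*M$ is asymptotically dynamically convex, and $D^*M$ is a topologically simple filling. As $M$ is spin, Viterbo's isomorphism \cite{Abouzaid} gives
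\[
SH_*(D^*M)\cong H_*(L_0M),\qquad SH_*^+(D^*M)\cong H_*(L_0M,M).
\]
Both are finite-dimensional by Theorem \ref{main}, and the first is nonzero. By Proposition \ref{fillings} and \eqref{les}, $SH^+_*(W)$ and $SH_*(W)$ are finite-dimensional, and $SH_*(W)\neq0$.

It remains to show that $H_*(L_0M,M)\neq0$. We follow the argument of Frauenfelder and Pajitnov \cite{FP}. Goodwillie \cite[\S V.3]{Goodwillie} proved that a $2$-connected map of spaces induces an isomorphism on the groups
\[
\varprojlim_k H^{S^1}_{*+2k}(L(-)),
\]
where the limit is taken along the cap product with the generator of $H^2(BS^1)$. This applies to the classifying map $M\to B$. If $H_*(L_0M,M)$ were zero, then $H_*^{S^1}(L_0M)$ would equal $H_*(M)\otimes H_*(BS^1)$. The classes $[M]\otimes[\mathbb{CP}^k]$ would then define a nonzero element of the limit for $M$. Its image in the limit for $B$ is zero, since $H_n(B)=0$. This contradicts Goodwillie's theorem.
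\end{proof}

\end{document}
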